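\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cat}{\mathtt{Cat}_\infty(A,B,K)}
\newcommand{\dd}{\mathrm d}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{A short proof of the formality theorem for two branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation quantization; branes; Koszul duality; $L_\infty$-morphisms; $A_\infty$-bimodules}

\begin{abstract}
We give a short proof of the formality theorem of Calaque, Felder, Ferrario and Rossi for two subspaces of a vector space, with their explicit morphism. All the $A_\infty$- and $L_\infty$-relations come from one factorization of an exponential, and no graph has to be inspected. The quasi-isomorphism property reduces to the Koszul resolution and Taylor's formula.
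\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's formality morphism \cite{K} is built from integrals over configurations of points in the upper half-plane. Cattaneo and Felder showed how submanifolds, or branes, impose boundary conditions on these integrals \cite{CF-br,CF}. Calaque, Felder, Ferrario and Rossi \cite{CFFR} proved the formality theorem for two linear branes. They deduced that Kontsevich's quantization of a quadratic Poisson structure respects Koszul duality, as Shoikhet \cite{Sh} had shown for Tamarkin's quantization.

Their construction was revisited in \cite{CRT}. It was recently extended to spaces with commutation factors in \cite{CLS}, where the proof follows the original plan. The purpose of this paper is to prove the theorem of \cite{CFFR}, for the same morphism, by a shorter argument.

\subsection{Branes and bimodules}
Let $U$, $V$ be subspaces of a finite-dimensional vector space $X$ over a field $k\supset\mathbb R$, and put
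\begin{gather*}
A=\mathrm S(U^*)\otimes\wedge(X/U),\qquad B=\mathrm S(V^*)\otimes\wedge(X/V),\\
K=\mathrm S((U\cap V)^*)\otimes\wedge(X/(U+V)).
\end{gather*}
Integrals over configurations with $n$ interior points define maps $\cU^n$, $n\geq0$; see \eqref{e-U}. The term $\mu=\cU^0$ consists of the products of $A$ and $B$ and an $A_\infty$-$A$-$B$-bimodule structure on $K$. These data form an $A_\infty$-category $\Cat$ with two objects. Its Hochschild cochain complex has projections $\mathrm p_A$, $\mathrm p_B$ onto those of $A$ and $B$, and $\cU_A=\mathrm p_A\cU$, $\cU_B=\mathrm p_B\cU$ are the one-brane morphisms of \cite{K,CF}.

\subsection{Formality theorem}
The following is \cite[Theorems 1.4 and 7.2]{CFFR}.

\begin{Thm}\label{t-intro}
For all $U,V\subset X$, the maps $\cU^n$, $n\geq1$, are the Taylor components of an $L_\infty$-morphism $\cU$, and every arrow of the commutative diagram
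\[
\xymatrix{ & \mathrm C(A,A) & \\
T_{\mathrm{poly}}(X)\ar[ur]^{\cU_A}\ar[dr]_{\cU_B}\ar[rr]^-{\cU} & & \mathrm C(\Cat)\ar[ul]_{\mathrm p_A}\ar[dl]^{\mathrm p_B}\\
 & \mathrm C(B,B) & }
\]
is an $L_\infty$-quasi-isomorphism.
\end{Thm}

We prove both the polynomial and the completed version. The complexes are specified in Subsection~\ref{ss-cochains}. As in \cite{CFFR}, we first apply Stokes' theorem and then compare with one brane. Each of the two steps is simplified by one observation.

\subsection{Loops and the Leibniz rule}
We regard the loop terms of \cite{CFFR} as the diagonal entries of the matrix of propagators. On every boundary face this matrix is the sum of an inner and an outer matrix (Lemma~\ref{l-add}). The sum over graphs is the exponential of the associated second-order operator, so it factorizes by the Leibniz rule. This replaces the enumeration of subgraphs with loops and multiple edges. It also gives the bimodule relations and the one-brane relations in the same calculation, with their signs.

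The propagators are due to \cite{CF-br}, and the role of their regular part on the diagonal is explained in \cite{CFFR,CRT}. Summing graphs into an exponential is Wick's theorem, a standard device in this subject; compare \cite{CF-BV}.

\subsection{Keller's condition and Taylor's formula}
The Hochschild--Kostant--Rosenberg map $\cU_B^1$ and the left action $a\mapsto\mu(a,-)$ are given by the same integral over a simplex. Evaluated on a generic linear element, each is a Taylor expansion, hence bijective (Lemma~\ref{l-taylor}). A single lemma on the Koszul resolution then shows that both are quasi-isomorphisms. We therefore need neither the relative formality theorem of \cite{CF}, nor the $A_\infty$-structure of the derived actions, nor Yoneda products. Only one half of Keller's condition enters.

The passage from $\ker\mathrm p_B$ to a mapping cone is Keller's idea \cite{Ke}, also used in \cite{Sh,CFFR}. For $\{U,V\}=\{0,X\}$, the weight $1/q!$ of the left action was computed in \cite{FRW}, in order to compare $K$ with the Koszul complex.

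Apart from elementary homological algebra, we quote two results: Kontsevich's compactification and his vanishing lemma. Neither involves branes, and both are also quoted in \cite{CFFR}.

\subsection{Organization of the paper}
Section~\ref{s-not} contains the algebraic conventions, and Section~\ref{s-conf} the properties of the propagators. In Section~\ref{s-form} we define $\cU$, state the precise form of Theorem~\ref{t-intro} and prove the $L_\infty$-relations. Section~\ref{s-qi} shows that all arrows are quasi-isomorphisms.

\section{Notation and conventions}\label{s-not}

\subsection{Poly-vector fields}
We use Koszul's sign rule, and derivatives act from the left. Choose a basis $e_1,\dots,e_d$ of $X$ containing bases of $U$ and of $V$. Let
\[
\cT=k[x_1,\dots,x_d,\theta_1,\dots,\theta_d],\qquad |x_i|=0,\quad|\theta_i|=1.
\]
Then $T_{\mathrm{poly}}(X)=\cT[1]$, with zero differential and the Schouten bracket, for which $[\theta_i,x_j]=\delta_{ij}$. The symbol $|f|$ denotes the degree of $f$ in $\cT$. For even $\gamma$,
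\begin{equation}\label{e-schouten}
[\gamma,\gamma]=-2\sum_i\partial_{\theta_i}\gamma\;\partial_{x_i}\gamma .
\end{equation}

Put $\epsilon_i=1$ if $e_i\in U$ and $\epsilon_i=-1$ otherwise, and define $\eta_i$ in the same way from $V$. Then $A\subset\cT$ is generated by the $x_i$ with $\epsilon_i=1$ and the $\theta_i$ with $\epsilon_i=-1$. The same holds for $B$ and the $\eta_i$, and $K=A\cap B$. Write $x_i^*=\theta_i$ and $\theta_i^*=x_i$. Each of $A$, $B$ contains exactly one generator of every pair $\{y,y^*\}$. For $D\in\{A,B,K\}$, let $\pi_D\colon\cT\to D$ set the generators outside $D$ to zero.

\subsection{The Hochschild cochain complex}\label{ss-cochains}
A sequence $c=(c_1,\dots,c_m)$, $m\geq0$, has \emph{type} $A$ if its entries lie in $A$, and type $B$ if they lie in $B$. A sequence of type $K$ has the form $(a_1,\dots,a_p,\kappa,b_1,\dots,b_q)$ with $a_j\in A$, $\kappa\in K$, $b_j\in B$ and $p,q\geq 0$. A cochain $\phi=(\phi_A,\phi_K,\phi_B)$ is a family of multilinear maps, its Taylor components, sending sequences of type $D$ to $D$. Its degree $|\phi|$ is computed with arguments and values shifted by $[1]$. The Gerstenhaber bracket is the graded commutator of
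\[
(\phi\circ\psi)(c)=\sum_{j,l\geq0}(-1)^{|\psi|\sum_{i\leq j}(|c_i|-1)}
\phi\bigl(c_1,\dots,c_j,\psi(c_{j+1},\dots,c_{j+l}),\dots,c_m\bigr).
\]
A cochain $\mu$ of degree $1$ with $\mu\circ\mu=0$ is an $A_\infty$-structure, and the differential of $\mathrm C(\Cat)$ is $[\mu,-]$. The projections $\mathrm p_A\phi=\phi_A$ and $\mathrm p_B\phi=\phi_B$ are morphisms of DG Lie algebras.

We work in any one of the following settings.
\begin{itemize}
\item[(i)] $\cT$, $A$, $B$, $K$ are completed to formal power series, and cochains may have infinitely many Taylor components.
\item[(ii)] As in (i), but the Taylor components are continuous.
\item[(iii)] $\cT$, $A$, $B$, $K$ are polynomial, $x_i$ has weight $1$ and $\theta_i$ has weight $-1$. Cochains are finite sums of cochains homogeneous in weight, each of which may have infinitely many Taylor components.
\item[(iv)] $\cT$, $A$, $B$, $K$ are polynomial, cochains have finitely many Taylor components, and $U=V$.
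\end{itemize}
Settings (i) and (ii) are the two readings of the completed statement in \cite{CFFR}. The uncompleted statement is made there under the assumption that $\mu$ has finitely many Taylor components. This forces $U=V$ (Remark~\ref{r-finite}), so it is setting (iv). Setting (iii), which uses an auxiliary grading as in \cite{Sh}, gives a polynomial statement for all $U$, $V$.

\subsection{$L_\infty$-morphisms and signs}
We handle signs by the even rules principle \cite{DM}. Extend all multilinear maps by right linearity to coefficients in an arbitrary graded commutative algebra $R$. An identity between multilinear maps may then be tested on arguments of total degree zero. Arguments in which the identity is graded symmetric may be taken equal.

Let $\cU^n$, $n\geq0$, be maps of degree $1$ from $\mathrm S^n(\cT[2])$ to cochains. Consider, for all $R$ and all $\gamma\in\cT\otimes R$ of degree $2$, the equations
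\begin{equation}\label{e-Linf}
\sum_{n_1+n_2=n}\binom n{n_1}\,\cU^{n_2}(\gamma,\dots,\gamma)\circ\cU^{n_1}(\gamma,\dots,\gamma)
=\binom n2\,\cU^{n-1}([\gamma,\gamma],\gamma,\dots,\gamma).
\end{equation}
For $n=0$ this says that $\mu=\cU^0$ is an $A_\infty$-structure. The equations with $n\geq1$ say that $(\cU^n)_{n\geq1}$ is an $L_\infty$-morphism from $T_{\mathrm{poly}}(X)$ to the cochains with differential $[\mu,-]$.

\section{Configuration spaces and colored propagators}\label{s-conf}

\subsection{Compactifications}\label{ss-comp}
For $2n+m\geq2$, let $C_{n,m}$ be the space of $n$ distinct points in the open upper half-plane and $m$ real points $t_1<\dots<t_m$, modulo the maps $z\mapsto rz+s$ with $r>0$, $s\in\mathbb R$. Its dimension is $2n+m-2$. We write $z_\alpha$ for any of the $n+m$ points. For a finite set $S$ with $|S|\geq2$, let $C_S$ be the space of distinct points $(\zeta_\alpha)_{\alpha\in S}$ in $\mathbb C$, modulo translations and positive dilations.

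By \cite[Section 5]{K}, $C_{n,m}$ is the interior of a compact manifold with corners $\overline C_{n,m}$. On an open face of codimension one, a cluster $S$ of points collapses to a point $*$. The face is a product $C^\inn\times C^\out$, and there are two kinds.
\begin{itemize}
\item \emph{Interior faces} $C_S\times C_{n-|S|+1,m}$. Here $S$ consists of at least two interior points, and $*$ is interior.
\item \emph{Real faces} $C_{n_1,l}\times C_{n-n_1,m-l+1}$, whenever both factors are defined. Here $S$ consists of $n_1$ interior points and of $t_{j+1},\dots,t_{j+l}$, with $l\geq0$, and $*$ is the $(j+1)$-st real point of the outer configuration.
\end{itemize}
The charts of \cite[5.2]{K} are indexed by nested families of clusters, with one boundary coordinate $r_S\geq0$ for the relative size of each cluster. Call a nowhere vanishing smooth complex function a \emph{unit}. In such a chart $z_\alpha-z_\beta$, for $\alpha\neq\beta$, is a unit times the product of the $r_S$ over the clusters containing $\alpha$ and $\beta$. The same holds for $z_\alpha-\bar z_\beta$, with the product restricted to clusters that collapse to a real point.

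We abbreviate $\ang f=\frac1{2\pi}\,\dd\arg f$.

\begin{Lem}[Kontsevich {\cite[6.6]{K}}]\label{l-vanish}
If $|S|\geq3$, every product of $2|S|-3$ forms $\ang{\zeta_\alpha-\zeta_\beta}$ has integral zero over $C_S$.
\end{Lem}

\subsection{Orientations}\label{ss-or}
As in \cite{AMM}, the orientation $o$ of $C_{n,m}$ is such that $\dd s\,\dd r\,o$ is the orientation $\dd^2z_1\cdots\dd^2z_n\,\dd t_1\cdots\dd t_m$ before taking the quotient. Near a real face, write the cluster as $s+r\cdot(\text{inner configuration})$. Omitting the other interior points, the orientation before the quotient becomes
\[
\dd t_1\cdots\dd t_j\,(\dd s\,\dd r\,o^\inn)\,\dd t_{j+l+1}\cdots\dd t_m .
\]
Move $\dd r\,o^\inn$, of parity $l+1$, to the front. The outward normal is $-\partial_r$, so the boundary orientation of the face is
\begin{equation}\label{e-or}
-(-1)^{(j+1)(l+1)}\,o^\inn o^\out .
\end{equation}
For an interior face with $|S|=2$, polar coordinates give $-o^\inn o^\out$, where the circle $C_S$ is oriented counterclockwise.

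\subsection{The colored propagators}
Configurations have types, like sequences. In type $A$ all real points have \emph{color} $A$, and in type $B$ they have color $B$. In type $K$ one real point is marked and has color $K$; we place it at $0$. The negative points then have color $A$, and the positive points color $B$.

Let $z\neq w$ lie in the closed upper half-plane, and let $u=\sqrt z$, $v=\sqrt w$ lie in the closed first quadrant. The propagators of \cite{K,CF-br,CFFR} are
\begin{align*}
\omega^{\epsilon}(z,w)&=\ang{z-w}+\epsilon\ang{z-\bar w},\\
\omega^{\epsilon,\eta}(z,w)&=\ang{u-v}+\epsilon\ang{u+\bar v}+\eta\ang{u-\bar v}+\epsilon\eta\ang{u+v},
\end{align*}
where $\epsilon,\eta=\pm1$. Exchanging $z$ and $w$ has the same effect as reversing the signs $\epsilon$, $\eta$. For each $i$ we define a matrix of closed $1$-forms on $C_{n,m}$:
\[
\begin{array}{c|ccc}
 & \text{type }A & \text{type }B & \text{type }K\\ \hline
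\omega^i_{\alpha\beta}\ (\alpha\neq\beta) & \omega^{\epsilon_i}(z_\alpha,z_\beta) & \omega^{\eta_i}(z_\alpha,z_\beta) & \omega^{\epsilon_i,\eta_i}(z_\alpha,z_\beta)\\
\omega^i_{\alpha\alpha}\ (\alpha\text{ interior}) & 0 & 0 & (1+\epsilon_i\eta_i)\ang{\sqrt{z_\alpha}}
\end{array}
\]
and $\omega^i_{\alpha\alpha}=0$ for real points. Let $\partial^{(\alpha)}$ act on the factor $\alpha$ of $\cT^{\otimes(n+m)}$, and set
\[
\Omega=\sum_{i,\alpha,\beta}\omega^i_{\alpha\beta}\,\partial^{(\alpha)}_{\theta_i}\partial^{(\beta)}_{x_i}.
\]
The summands have total degree $0$ and commute with one another.

\begin{Lem}\label{l-dir}
At a real point $\beta$ of color $D$, the operator $\Omega$ involves $\partial_y^{(\beta)}$ only for generators $y\in D$. In particular, a term of $\Omega$ can join two real points only if their colors are $A$ and $B$, and $U\neq V$.
\end{Lem}

\begin{proof}
For real $w$ we have $\omega^\epsilon(z,w)=(1+\epsilon)\ang{z-w}$ and
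\begin{equation}\label{e-real}
\omega^{\epsilon,\eta}(z,w)=
\begin{cases}
(1+\eta)\bigl(\ang{u-v}+\epsilon\ang{u+v}\bigr),& w\geq0,\\
(1+\epsilon)\bigl(\ang{u-v}+\eta\ang{u+v}\bigr),& w\leq0.
\end{cases}
\end{equation}
This proves the first claim for $y=x_i$. Exchanging $z$ and $w$ proves it for $y=\theta_i$. The second claim follows because neither $A$ nor $B$ contains a pair $\{y,y^*\}$.
\end{proof}

Because of the square roots, we use the $\sqrt{r_S}$ as boundary coordinates on $\overline C_{n,m}$. Two defining functions of a face differ by a positive unit, so this again gives a manifold with corners, with the same open faces.

\begin{Lem}\label{l-smooth}
For every function $f$ such that $\ang f$ occurs in some $\omega^i_{\alpha\beta}$, the phase $f/|f|$ extends smoothly to $\overline C_{n,m}$.
\end{Lem}

\begin{proof}
It suffices to show that $f$ is locally a unit times a monomial in the boundary coordinates. By Subsection~\ref{ss-comp} this holds for $z_\alpha-z_\beta$, $z_\alpha-\bar z_\beta$ and $\sqrt{z_\alpha}$.

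There remain the functions $u\pm v$, where $u=\sqrt{z_\alpha}$, $v$ is $\sqrt{z_\beta}$ or its conjugate, and neither point is marked. The clusters containing the marked point form a chain. Hence one of the monomials of $u$ and $v$, say $g$, divides the other. The functions $(u+v)/g$ and $(u-v)/g$ are smooth and have no common zero, so locally one of them is a unit. Their product $(u^2-v^2)/g^2$ is a unit times a monomial, and therefore so is the other one.
\end{proof}

\subsection{Restriction to the faces}
Fix a face, with cluster $S$. Put $\alpha'=*$ for $\alpha\in S$ and $\alpha'=\alpha$ otherwise. The outer configuration keeps the original type, and we call its matrix $\omega^{i,\out}$.

On a real face, the type of the inner configuration is the color of $*$, and we call its matrix $\omega^{i,\inn}$. On an interior face we set $\omega^{i,\inn}_{\alpha\beta}=\ang{\zeta_\alpha-\zeta_\beta}$ and $\omega^{i,\inn}_{\alpha\alpha}=0$. Here the inner coordinates are defined, as $r\to0$, by
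\[
z_\alpha=z_*+r\zeta_\alpha\quad\text{in types $A$, $B$},\qquad z_\alpha=z_*(1+r\zeta_\alpha)\quad\text{in type $K$}.
\]
The two parametrizations of the face differ by a rotation of $C_S$ depending on $z_*$, which preserves the orientation. In all cases $\omega^{i,\inn}_{\alpha\beta}=0$ unless $\alpha,\beta\in S$.

\begin{Lem}\label{l-add}
On every face, and for all $\alpha$, $\beta$, equal or not,
\[
\omega^i_{\alpha\beta}=\omega^{i,\inn}_{\alpha\beta}+\omega^{i,\out}_{\alpha'\beta'} .
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{l-smooth}, the restriction of $\ang f$ is computed from the limit of $f/|f|$. If $\alpha$, $\beta$ are not both in $S$, the claim follows by continuity. Let $\alpha,\beta\in S$.

On a real face, $\omega^{i,\out}_{**}=0$. If the inner type is the original type, the claim is the invariance of the forms under translations and dilations. Otherwise the type is $K$ and $z_*\neq0$, so the diagonal entries and $\ang{u+v}$ restrict to zero. So does $\ang{u+\bar v}$ if $z_*>0$, and so does $\ang{u-\bar v}$ if $z_*<0$. Since $z-w=(u-v)(u+v)$ and $z-\bar w=(u-\bar v)(u+\bar v)$, what remains of $\omega^{\epsilon,\eta}$ is $\omega^\eta$ in the first case and $\omega^\epsilon$ in the second.

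On an interior face, $\ang{z-\bar w}$ and $\ang{u\pm\bar v}$ restrict to zero. This settles types $A$ and $B$. In type $K$ the case $\alpha=\beta$ is immediate. For $\alpha\neq\beta$ we have $u-v\sim\frac r2\sqrt{z_*}\,(\zeta_\alpha-\zeta_\beta)$ and $u+v\to2\sqrt{z_*}$, so
\[
\omega^i_{\alpha\beta}=\ang{\zeta_\alpha-\zeta_\beta}+(1+\epsilon_i\eta_i)\ang{\sqrt{z_*}}=\omega^{i,\inn}_{\alpha\beta}+\omega^{i,\out}_{**}.\qedhere
\]
\end{proof}

\section{Formality for the Hochschild cochain complex}\label{s-form}

\subsection{The explicit construction}
Let $\mult$ multiply all tensor factors in $\cT$. Forms are written to the left of their coefficients. For a sequence $c$ of type $D$, we use configurations of type $D$ and set
\begin{equation}\label{e-U}
\cU^n(\gamma_1,\dots,\gamma_n)(c)=(-1)^{\sigma}\int_{C_{n,m}}\pi_D\mult e^{-\Omega}\,
(\gamma_1\otimes\dots\otimes\gamma_n\otimes c_1\otimes\dots\otimes c_m),
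\end{equation}
where
\[
\sigma=m\sum_{j=1}^n|\gamma_j|+\sum_{j=1}^m(m-j)(|c_j|-1).
\]
The value is zero if $2n+m<2$. The integrals converge by Lemma~\ref{l-smooth}.

Permutations of the interior points preserve the orientation, and only the power $\Omega^{2n+m-2}$ contributes. Hence $\cU^n$ is a map of degree $1$ on $\mathrm S^n(\cT[2])$. Formula \eqref{e-U} remains valid, with total degrees, for arguments with coefficients in $R$. Indeed, moving an odd coefficient past $c_j$ gives opposite signs in $\cT$ and in $\cT[1]$, and $\sigma$ records exactly this difference.

Expanding the exponential gives the sums over graphs of \cite[6.2 and 7.1]{CFFR}. An $e$-fold edge receives the factor $1/e!$. A loop at $\alpha$ receives $\ang{z_\alpha}$ times the divergence in the directions with $\epsilon_i=\eta_i$. The signs combine into the prefactor $(-1)^{(\sum|\gamma_j|-1)m}$ used there and the suspension sign. We keep this prefactor for $n=0$ as well; omitting it there amounts to the substitution $\theta_i\mapsto-\theta_i$ in $A$, $B$ and $K$.

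The Taylor components in \eqref{e-U} are polydifferential operators, and $\Omega$ has weight zero. Thus $\cU^n$ takes values in the cochains of settings (i)--(iii). In setting (iv), Lemma~\ref{l-dir} shows that every term of $\Omega$ differentiates one of the polynomials $\gamma_j$, so only finitely many $m$ contribute.

By the same lemma, $\Omega=0$ when $n=0$, unless both colors $A$ and $B$ occur. So on sequences that do not involve both $A$ and $B$, the only component of $\mu=\cU^0$ is
\begin{equation}\label{e-prod}
\mu(c_1,c_2)=(-1)^{|c_1|-1}\pi_D(c_1c_2).
\end{equation}

\subsection{The main result}
Theorem~\ref{t-intro} follows from the next statement.

\begin{Thm}\label{t-main}
In each of the settings \textup{(i)--(iv)}:
\begin{itemize}
\item[(a)] the maps \eqref{e-U} satisfy \eqref{e-Linf} for all $n\geq0$;
\item[(b)] $\cU^1$, $\cU_A^1$, $\cU_B^1$, $\mathrm p_A$ and $\mathrm p_B$ are quasi-isomorphisms.
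\end{itemize}
\end{Thm}

\begin{proof}[Proof of part \textup{(a)}]
We evaluate \eqref{e-Linf} on a sequence $c$ of type $D$ whose entries, with coefficients in $R$, have degree $1$. If $2n+m\leq2$, both sides vanish. Otherwise we apply Stokes' theorem on $\overline C_{n,m}$ to the closed form
\[
\pi_D\mult e^{-\Omega}\,(\gamma^{\otimes n}\otimes c_1\otimes\dots\otimes c_m).
\]
Its integrals over the faces sum to zero.

For a face with cluster $S$, let $\mult_S$ multiply the factors in $S$ into one factor $*$. The Leibniz rule reads $\mult_S\sum_{\alpha\in S}\partial_y^{(\alpha)}=\partial_y^{(*)}\mult_S$. By Lemma~\ref{l-add} it gives $\mult_S(\Omega-\Omega^\inn)=\Omega^\out\mult_S$ on the face, and hence
\begin{equation}\label{e-fact}
\mult e^{-\Omega}=\mult e^{-\Omega^\out}\mult_S e^{-\Omega^\inn}.
\end{equation}

\emph{Real faces.} Let $D'$ be the color of $*$. By Lemma~\ref{l-dir}, $\Omega^\out$ preserves the ideal $\ker\pi_{D'}$ in the factor $*$. Since $D\subset D'$, this ideal is killed by $\pi_D$. So we may insert $\pi_{D'}$ after $\mult_S$. Integrating over $C^\inn$ and $C^\out$ gives, up to sign,
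\[
\cU^{n_2}(\gamma,\dots,\gamma)\bigl(c_1,\dots,c_j,\ \cU^{n_1}(\gamma,\dots,\gamma)(c_{j+1},\dots,c_{j+l}),\dots,c_m\bigr),\qquad n_2=n-n_1.
\]
The sign has three factors. The first is the orientation \eqref{e-or}. The second is $(-1)^{jl}$, from moving the inner form past $c_1,\dots,c_j$. The third is the outer sign $(-1)^\sigma=(-1)^{m-j-l}$, because the inserted value has degree $2$. Their product is $(-1)^m$. There are $\binom n{n_1}$ choices for the interior points of $S$, so the real faces sum to $(-1)^m$ times the left-hand side of \eqref{e-Linf}.

\emph{Interior faces.} By \eqref{e-fact} and Lemma~\ref{l-vanish}, only the $\binom n2$ faces with $|S|=2$ contribute. For these, \eqref{e-schouten} gives
\[
\int_{C_S}\mult_Se^{-\Omega^\inn}(\gamma\otimes\gamma)=-2\sum_i\partial_{\theta_i}\gamma\;\partial_{x_i}\gamma=[\gamma,\gamma].
\]
The orientation contributes $-1$. The outer sign is $(-1)^\sigma=(-1)^m$, because $[\gamma,\gamma]$ is odd. So the interior faces sum to $-(-1)^m$ times the right-hand side of \eqref{e-Linf}.
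\end{proof}

\begin{Rem}
Other normalizations of the loops are covered as well. In type $K$ one may add $\lambda\ang{z_\alpha}$ to every interior diagonal entry, for a fixed real $\lambda$. The only change is to use $z_\alpha=z_*+rz_*^{1+\lambda}\zeta_\alpha$ in Lemma~\ref{l-add}. The value $\lambda=-\frac12$ gives the regular term on the quadrant described in \cite{CRT}.
\end{Rem}

\section{The morphism $\cU$ is a quasi-isomorphism}\label{s-qi}

\subsection{Two Hochschild--Kostant--Rosenberg maps}
We treat two maps $H\colon F\to E$ together, where $(E,\delta)$ is a complex.
\begin{itemize}
\item[I.] $E=\mathrm C(B,B)$, $F=\cT$ and $H=\cU^1_B$. Put $N=B$, and let $J$ be the set of all generators of $B$.
\item[II.] $E$ is the space of cochains on sequences $(\kappa,b_1,\dots,b_q)$, and $\delta\phi$ is the restriction of $[\mu,\phi]$ to such sequences. Here $F=A$ and $H(a)=\mu(a,-)$. Put $N=K$, and let $J$ be the set of generators of $B$ that are not in $A$.
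\end{itemize}
In both cases $\delta H=0$. In case I this is \eqref{e-Linf} for $n=1$. In case II it is the part of $\mu\circ\mu=0$ with one argument in $A$. In both cases $F$ is obtained from $N$ by adjoining the variables $y^*$, $y\in J$.

Let $M=B/(J)$, which is $k$ in case I and $K$ in case II. Up to a shift, the elements of $E$ are linear maps
\[
P=\bigoplus_{q\geq0}M\otimes B[1]^{\otimes q}\longrightarrow N .
\]
By \eqref{e-prod}, $\delta$ is the usual bar differential. In each of its terms, either two adjacent arguments are multiplied, or an outermost argument $b\in B$ multiplies the value of the cochain through $\pi_N$.

For $y\in J$ take a new variable $\xi_y$ with the degree and weight of $y^*$. The generic linear element $\mathbf b=\sum_{y\in J}y\,\xi_y$ has degree $1$, so $\mathbf b^2=0$. Define
\[
\res\phi=\sum_{q\geq0}\phi(1\otimes\mathbf b^{\otimes q})\in N\{\xi\}.
\]
Here $N\{\xi\}$ means $N[[\xi]]$ in settings (i), (ii), and $N[\xi]$ in settings (iii), (iv). In (iii) the sum is finite because there are only finitely many monomials of each weight.

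\begin{Lem}\label{l-taylor}
The map $\res\circ H\colon F\to N\{\xi\}$ is bijective. Up to a sign on each monomial, it is the substitution $y^*\mapsto\xi_y$.
\end{Lem}

\begin{proof}
Give the label $0$ to the point carrying $f\in F$, and place it at $\mathrm i=\sqrt{-1}$ in case I and at $-1$ in case II. The remaining coordinates are the points $t_1<\dots<t_q$ of color $B$. Lemma~\ref{l-dir} and the formul\ae\ in its proof give
\[
\Omega=\sum_{j=1}^q\dd\psi(t_j)\sum_{y\in J}\partial^{(0)}_{y^*}\partial^{(j)}_y,\qquad
\psi(t)=\begin{cases}\frac1\pi\arg(\mathrm i-t),\quad t\in\mathbb R,&\text{in case I},\\[2pt]
\frac2\pi\arctan\sqrt t,\quad t>0,&\text{in case II}.\end{cases}
\]
In both cases $\psi$ increases from $0$ to $1$. In the coordinates $\psi(t_j)$ the domain of integration is thus a simplex of volume $1/q!$.

The top-degree part of $e^{-\Omega}$ is, up to sign, the product of the $q$ summands of $\Omega$. Each of them removes one copy of $\mathbf b$ and applies the even operator $\Xi=\sum_{y\in J}(-1)^{|y^*|}\xi_y\partial_{y^*}$ to $f$. For homogeneous $f$ we obtain
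\[
\res H(f)=\sum_{q\geq0}\pm\frac1{q!}\,\pi_N\,\Xi^qf .
\]
Since $\pi_N$ sets the $y^*$ to zero, the claim is Taylor's formula.
\end{proof}

\begin{Rem}\label{r-finite}
If $e_i\in U$ and $e_i\notin V$, case II gives $\mu(x_i^q,1,\theta_i,\dots,\theta_i)=\pm1$ for all $q$, with $q$ copies of $\theta_i$. If $e_i\in V$ and $e_i\notin U$, the mirror image of the calculation gives $\mu(\theta_i,\dots,\theta_i,1,x_i^q)=\pm1$. So $\mu$ has finitely many Taylor components only if $U=V$.
\end{Rem}

\subsection{The Koszul complex}

\begin{Lem}\label{l-koszul}
We have $\res\circ\,\delta=0$, and the complex $\ker\res$ is contractible.
\end{Lem}

\begin{proof}
In $\res(\delta\phi)$ the terms containing $\mathbf b^2$ vanish. The two outer terms cancel by graded commutativity in case I. In case II they vanish because $\pi_K\mathbf b=0$.

Let $W$ be the span of $J$. The coefficients of the tensors $1\otimes\mathbf b^{\otimes q}$ span the subspace $\Sigma\cong\mathrm S(W[1])$ of $P$ formed by the graded symmetric tensors in $W[1]$. Thus $\ker\res$ consists of the cochains vanishing on $\Sigma$.

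The bar resolution $P\otimes B$ of the right $B$-module $M$ contains $\Sigma\otimes B$ as a subcomplex, since $\mathbf b^2=0$ and $\mathbf b$ vanishes in $M$. This subcomplex is the Koszul complex, with differential $\sum_{y\in J} y\,\partial_{\tilde y}$ up to sign, where $\tilde y\in W[1]$ corresponds to $y$. Its anticommutator with $\sum_{y\in J}\tilde y\,\partial_y$ is the Euler operator in the variables $y$, $\tilde y$. Hence it is also a free resolution of $M$, and the inclusion is a homotopy equivalence. Applying $-\otimes_Bk$, we find that the quotient $P/\Sigma$ of the bar complex $P$ is acyclic.

Choose a contraction of $P/\Sigma$ of degree $-1$ that raises $q$ by one. For polynomial algebras, choose it to preserve also the weight and the polynomial degree. Precomposition with the latter choice preserves continuous cochains, and we use it in setting (ii) too.

Wherever an argument $b$ multiplies the value of a cochain, split it as $b(0)+(b-b(0))$. This gives $\delta=\delta_0+\delta_1$, where $\delta_0$ is the transpose of the differential of $P$. The transpose of the chosen contraction, with the appropriate sign, is an operator $h$ on $\ker\res$ such that $\delta_0h+h\delta_0=1$. Therefore
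\[
\delta h+h\delta=1+\nu,\qquad\nu=\delta_1h+h\delta_1 .
\]
The operator $\nu$ preserves the number of arguments and moves at least one unit of polynomial degree from the arguments to the value. So the values of $\nu^j\phi$ vanish to order $j$ at the origin, and $\sum_j(-\nu)^j\phi$ converges uniformly in settings (i), (ii). In settings (iii), (iv), $\nu^j\phi$ vanishes on arguments of total polynomial degree less than $j$, so the sum is finite on each sequence of arguments. Thus $1+\nu$ is invertible. It commutes with $\delta$, and $h(1+\nu)^{-1}$ is a contraction.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{t-main}\textup{(b)}]
By Lemmas~\ref{l-taylor} and \ref{l-koszul}, we have a direct sum of complexes
\begin{equation}\label{e-split}
E=H(F)\oplus\ker\res,
\end{equation}
with $H$ injective and $\ker\res$ contractible. Case I shows that $\cU^1_B$ is a quasi-isomorphism. Replacing $V$ by $U$, so is $\cU^1_A$.

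Filter the complex $\ker\mathrm p_B$ of pairs $(\phi_A,\phi_K)$ by the number $p$ of arguments in $A$. The differential never lowers $p$. On the graded piece $Z_p$ it acts, for each fixed $a=(a_1,\dots,a_p)$, by
\[
\bigl(\phi_A(a),\ \phi_K(a,-)\bigr)\longmapsto\bigl(0,\ H(\phi_A(a))+\delta\,\phi_K(a,-)\bigr),
\]
with $H$ and $\delta$ as in case II. So $Z_0$ is the cone of $H$. By \eqref{e-split} it is the sum of $\ker\res$ and the cone of an isomorphism, hence contractible.

Applying this contraction for each fixed $a$ contracts $Z_p$. The result is again a cochain of the given setting. Indeed, the contraction preserves the weight in (iii), and lowers the number of arguments by one in (iv). In (ii) it preserves continuity, also in $a$, because $H$, $(\res\circ H)^{-1}\res$, $h$ and $(1+\nu)^{-1}$ do.

A cocycle in $\ker\mathrm p_B$ can therefore be cancelled by coboundaries, successively for $p=0,1,2,\dots$. In settings (i)--(iii) the primitives can be summed, since in each degree, and each weight in (iii), $\ker\mathrm p_B$ is the product of the $Z_p$. In setting (iv) the differential raises the total number of arguments by exactly one, so the process terminates. Thus $\ker\mathrm p_B$ is acyclic, and the surjection $\mathrm p_B$ is a quasi-isomorphism.

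Finally, $\mathrm p_B\,\cU^1=\cU^1_B$ shows that $\cU^1$ is a quasi-isomorphism, and then $\mathrm p_A\,\cU^1=\cU^1_A$ shows that $\mathrm p_A$ is one.
\end{proof}

\end{document}
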